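\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Semilinear equations with Dirichlet boundary noise]{Semilinear parabolic equations with white noise Dirichlet boundary data: the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

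\keywords{Dirichlet boundary noise, rough boundary data, traces, Allen--Cahn equation, critical exponent, triviality}
\subjclass[2020]{60H15; 35K58; 35K20; 35R60; 60H17}

\begin{abstract}
We study the equation $u_t-\Delta u+f(u)=0$ in the half space $\{x_d>0\}$, where $f$ is an odd superlinear absorption term and the Dirichlet data are a Gaussian noise. For space-time white noise and $f(u)=|u|^{q-1}u-\lambda u$, we show that the critical exponent is $q_c=1+4/(d+1)$. If $q<q_c$, the solutions with mollified data converge, without renormalization, to a global solution whose boundary trace is the noise. If $q\geq q_c$, they converge to the solution with zero boundary data. In particular, the one-dimensional Allen--Cahn equation does not feel Dirichlet white noise. For a class of stationary noises and for $f$ convex on $(0,\infty)$, we find an integral condition that is necessary and sufficient for the boundary condition to survive in the limit.
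\end{abstract}
\maketitle

\section{Introduction}

Parabolic equations with random boundary data describe systems in contact with a fluctuating environment. Since the work of Da Prato and Zabczyk \cite{DZ}, the Dirichlet problem has been known to be much more singular than the Neumann problem. Even for the heat equation in one space dimension, white noise Dirichlet data produce a solution that is not square integrable near the boundary. The linear problem is now well understood, but it has remained unclear which superlinear reaction terms are compatible with such data.

In this paper, we answer this question for odd absorption terms in the half space $\R^d_+=\{(x',x_d):x_d>0\}$, $d\geq1$. We consider
\begin{equation}\label{eq:main}
\begin{cases}
u_t-\Delta u+f(u)=0 & \text{in } Q=(0,\infty)\times\R^d_+,\\
u(t,x',0)=\xi(t,x') & \text{on } \Sigma=(0,\infty)\times\R^{d-1},\\
u(0,x)=u_0(x) & \text{in } \R^d_+,
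\end{cases}
\end{equation}
where $\xi$ is a Gaussian noise and $u_0$ is deterministic, bounded, and continuous. As is customary for singular stochastic equations, we let $u_\varepsilon$ be the solution with the mollified data $\xi_\varepsilon=\rho_\varepsilon*\xi$, $\rho_\varepsilon\geq0$, and ask what happens as $\varepsilon\to0$. The answer is easiest to state in the following special case of the results in Section \ref{sec:main}.

\begin{thm}\label{thm:simple}
Let $\xi$ be space-time white noise on $\R\times\R^{d-1}$, and let $f(u)=|u|^{q-1}u-\lambda u$ with $q>1$ and $\lambda\geq0$. Put
\[
q_c=1+\frac{4}{d+1}.
\]
As $\varepsilon\to0$, the functions $u_\varepsilon$ converge in probability, locally uniformly in $[0,\infty)\times\R^d_+$, to a limit $u$ that does not depend on the mollifiers.
\begin{itemize}
\item[(i)] If $q<q_c$, then almost surely $u$ solves the equation classically in $Q$, $u(0,\cdot)=u_0$, and
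\[
u(\cdot,x_d)\to\xi\quad\text{in $\mathcal D'(\Sigma)$ as $x_d\to0^+$}.
\]
\item[(ii)] If $q\geq q_c$, then $u$ is the deterministic solution with initial value $u_0$ and zero boundary data.
\end{itemize}
\end{thm}

When $d=1$, the noise is the derivative of a Brownian motion and $q_c=3$. Thus the Allen--Cahn equation, $f(u)=u^3-u$, is exactly critical, and the noise disappears in the limit. Our general results show that the same happens in every dimension for noises that are white in time and have a continuous nonnegative covariance in space. If such a noise is instead fractional in time, with any Hurst parameter $H>1/2$, the Allen--Cahn equation is solvable.

The range in Part (i) goes well beyond what absolute convergence allows. The solution of the linear problem has size $x_d^{-\gamma}$, where $\gamma=(d+1)/2$. Since the Green function vanishes linearly at the boundary, the Duhamel integral of a term of size $x_d^{-q\gamma}$ converges absolutely only if $q\gamma<2$. This is the natural limit of fixed point arguments in Lebesgue spaces with power weights. It means $q<2$ for $d=1$ and $q<4/3$ for $d=2$, and it excludes every $q>1$ for $d\geq3$. Part (i) covers the range $(q-1)\gamma<2$, and Part (ii) shows that this range is optimal.

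Weighted spaces were applied to Dirichlet boundary noise on the half line by Al\`os and Bonaccorsi \cite{AB} and by Fabbri and Goldys \cite{FG}. General domains and noises were treated in \cite{BGPR,GP}. These works concern linear equations or globally Lipschitz perturbations. For the two-dimensional Navier--Stokes equations, Agresti, Blessing, and Luongo \cite{ABL} proved well-posedness when the noise is fractional in time with $H>3/4$. For Neumann noise, see \cite{Sowers}. The deterministic theory of rough boundary data in weighted spaces was developed in \cite{LV,Hummel,BD,DR}. To our knowledge, neither solvability for power nonlinearities with $q\gamma\geq2$ nor the disappearance of Dirichlet noise was previously known.

Part (ii) has analogues in other settings. Strong absorption removes Dirac masses from the initial or boundary data \cite{BF,GV,MV}. On the lateral boundary, this happens for $q\geq1+2/(d+1)$. Hairer, Ryser, and Weber \cite{HRW} proved the triviality of the unrenormalized two-dimensional Allen--Cahn equation with white noise in the interior. Boundary effects for singular equations with interior noise were studied in \cite{GH}. For scaling-critical random initial data, weak coupling limits were obtained in \cite{GRZ,CD}. In Theorem \ref{thm:simple}, the coupling is fixed.

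Our proofs start from an idea of Bekmaganbetov and Dong \cite{BD}. They showed that a function that is too singular to have a Sobolev trace still has a distributional trace if it solves an equation whose right-hand side is rough only in the tangential directions. Pairing in the tangential variables produces a function $\omega$ of $x_d$ alone. The equation gives $x_d\omega''\in L_1$, and this forces $\omega(0^+)$ to exist. We show that $f(u)$ has this structure for a probabilistic reason. It has size $x_d^{-q\gamma}$ as a function, but only size $x_d^{-(q-1)\gamma}$ as a tangential distribution. The gain comes from the oddness of $f$, the Gaussian Poincar\'e inequality, and the maximum principle for the linearized equation. (Poincar\'e inequalities were used for singular stochastic equations in \cite{LOTT}, and Malliavin derivatives were bounded by comparison in \cite{CD}.)

For Part (ii), we run the one-dimensional argument in reverse. The mean response $\mu(x_d)$ of $u_\varepsilon$ to a constant change of the boundary data solves an ODE $\mu''-\mu=n$ with $n\geq0$, and therefore $x_dn\in L_1$ uniformly in $\varepsilon$. On the other hand, a small ball estimate shows that $n\gtrsim x_d^{-(q-1)\gamma}$ unless $\mu$ is small. If $q\geq q_c$, the response must therefore vanish in the limit.

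The convergence in Part (i) needs a further argument, because $f'$ is only H\"older continuous when $q<2$, which is always the case for $d\geq3$. We use a version of the Poincar\'e inequality in which the derivative is averaged over part of the noise. Together with the small ball estimate, it improves the boundary behavior of the difference of two approximations by a fixed power of $x_d$. After finitely many improvements, the maximum principle applies.

Section \ref{sec:main} contains the assumptions and the main results, and Section \ref{sec:aux} collects auxiliary tools. In Section \ref{sec:apriori}, we prove the moment and small ball estimates. The subcritical case is treated in Section \ref{sec:sub}, and the critical and supercritical cases in Section \ref{sec:super}.

\section{Assumptions and main results}\label{sec:main}

\subsection{Notation, the noise, and the approximations}
Points of $\R^d=\R\times\R^{d-1}$ are denoted by $y=(t,x')$ and $w=(s,w')$. When $d=1$, the variables $x'$ and $w'$ are absent. We write $r$ or $z$ for the normal variable, $X=(y,r)$ for a point of $Q$, and $\hat r=\min(r,1)$. We set
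\[
|y|=\max(|t|^{1/2},|x'|),\quad B_R=\{|y|\leq R\},\quad \Sigma_T=(0,T]\times\R^{d-1},\quad \cL=\partial_t-\Delta.
\]
Functions on $Q$ or $\Sigma$ are extended by zero to $t\leq0$ when they are convolved in $y$. The Schwartz space on $\R^d$ is denoted by $\cS$, and $\Vert\cdot\Vert_p$ is the $L_p$ norm on the probability space $\Omega$.

Let $\cC=C([0,\infty)\times\R^d_+)$, with the topology of locally uniform convergence. Note that compact subsets of $[0,\infty)\times\R^d_+$ stay away from $\{x_d=0\}$. We say that $v_j\to0$ in $L_p(\Omega;\cC)$ if $\Vert\sup_{\cK}|v_j|\Vert_p\to0$ for every such compact set $\cK$.

The noise $\xi$ is a centered Gaussian random element of $\cS'$ with
\begin{equation}\label{eq:cov}
\E\langle\xi,\varphi\rangle^2=\Vert\varphi\Vert_\Gamma^2:=\int_{\R^d}\int_{\R^d}\varphi(y+w)\varphi(y)\,dy\,\Gamma(dw).
\end{equation}
Here $\Gamma$ is a symmetric \emph{nonnegative} measure. We assume that for some $\gamma\in(0,\frac{d+1}{2}]$ and $L\geq1$,
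\begin{equation}\label{eq:Gamma}
\Gamma(B_R)\geq L^{-1}R^{d+1-2\gamma},\qquad \Gamma(y+B_R)\leq LR^{d+1-2\gamma}\qquad(y\in\R^d,\ 0<R\leq1).
\end{equation}
The \emph{critical exponent} is
\[
q_c=1+2/\gamma.
\]
Space-time white noise has $\Gamma=\delta_0$ and $\gamma=(d+1)/2$. If $C\geq0$ is a continuous covariance function on $\R^{d-1}$ with $C(0)>0$, then $\Gamma=\delta_0(dt)\,C(x')dx'$ has $\gamma=1$. The fractional noise with $\Gamma=|t|^{2H-2}dt\,C(x')dx'$, $H\in(1/2,1)$, has $\gamma=2-2H$.

Throughout the paper, $u_0$ is a bounded continuous function on $\R^d_+$, and
\begin{equation}\label{eq:f}
f\in C^1(\R),\qquad f\text{ is odd},\qquad f'\geq-\lambda\ \text{ for some }\lambda\geq0.
\end{equation}
We measure the growth of $f$ by
\[
f^*(A)=\sup_{|a|\leq A}|f'(a)|,\qquad f_*(A)=\inf_{|a|\geq A}\bigl(f'(a)+\lambda\bigr).
\]

An \emph{$\varepsilon$-mollifier} is a nonnegative smooth function on $\R^d$ with integral one and support in $B_\varepsilon$. For each $\varepsilon\in(0,1]$, let $\rho_\varepsilon$ be any $\varepsilon$-mollifier. Let $\cE$ be the class of continuous functions on $\overline Q\setminus\{t=x_d=0\}$ that are bounded by a polynomial in $|x|$ on each bounded time interval. We denote by $u_\varepsilon\in\cE$ the solution to \eqref{eq:main} with $\xi_\varepsilon=\rho_\varepsilon*\xi$ in place of $\xi$; see Lemma \ref{lem:nonlinear}.

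\begin{defn}\label{def:sol}
A function $u\in\cC$ is a \emph{solution} to \eqref{eq:main} if it satisfies the equation classically in $Q$, $u(0,\cdot)=u_0$, and $u(\cdot,r)\to\xi$ in $\mathcal D'(\Sigma)$ as $r\to0^+$.
\end{defn}

Below, $T>0$ and $p\in[2,\infty)$ are arbitrary. Constants $N$ may depend on $d,\gamma,L,f,u_0,T$, and the exponents involved, but never on $\varepsilon$ or on the mollifier.

\subsection{Main results: subcritical equations}
Our first result is a trace theorem. When speaking of convergence in law, we regard $\xi$ as an element of a separable Hilbert space of tempered distributions that carries its law.

\begin{thm}\label{thm:trace}
Suppose that \eqref{eq:Gamma} and \eqref{eq:f} hold, and that
\begin{equation}\label{eq:subcrit}
\int_1^\infty f^*(A)A^{-q_c}\,dA<\infty.
\end{equation}
Then the laws of $u_\varepsilon$ are tight in $\cC$. If $(u,\xi)$ is the limit in law of $(u_{\varepsilon_j},\xi)$ for some $\varepsilon_j\to0$, then $u$ is almost surely a solution to \eqref{eq:main}.
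\end{thm}

For nonlinearities of subcritical power growth, the whole family converges on the original probability space.

\begin{thm}\label{thm:conv}
Suppose that \eqref{eq:Gamma} and \eqref{eq:f} hold. Suppose also that for some $q\in(1,q_c)$, some $L'>0$, and all $a\neq b$,
\begin{equation}\label{eq:fq}
|f'(a)-f'(b)|\leq L'|a-b|\cdot
\begin{cases}
(|a|+|b|)^{q-2}&\text{if }q<2,\\
(1+|a|+|b|)^{q-2}&\text{if }q\geq2.
\end{cases}
\end{equation}
Then $u_\varepsilon$ converges in $L_p(\Omega;\cC)$, for every $p<\infty$, to a limit $u$ that does not depend on the mollifiers. Almost surely, $u$ is a solution to \eqref{eq:main}. Moreover,
\[
\Vert u(y,r)\Vert_p\leq N\hat r^{-\gamma}\qquad(y\in\Sigma_T,\ r>0).
\]
If $\tilde u$ corresponds to the initial value $\tilde u_0$, then almost surely $|u-\tilde u|\leq e^{\lambda t}\sup|u_0-\tilde u_0|$.
\end{thm}

\subsection{Main results: critical and supercritical equations}
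Our last result shows that condition \eqref{eq:subcrit} is sharp.

\begin{thm}\label{thm:triv}
Suppose that \eqref{eq:Gamma} and \eqref{eq:f} hold, and that
\begin{equation}\label{eq:supercrit}
\int_1^\infty f_*(A)A^{-q_c}\,dA=\infty.
\end{equation}
Then $u_\varepsilon\to\bar u$ in $L_p(\Omega;\cC)$ for every $p<\infty$, where $\bar u\in\cE$ is the solution with initial value $u_0$ and zero boundary data.
\end{thm}

If $f$ is convex on $(0,\infty)$, then $f_*=f'+\lambda$ and $|f^*-f_*|\leq\lambda$. Hence exactly one of \eqref{eq:subcrit} and \eqref{eq:supercrit} holds. By Fubini's theorem, the boundary condition then survives in the limit if and only if
\[
\int_1^\infty f(A)A^{-1-q_c}\,dA<\infty.
\]
The function $f(u)=|u|^{q-1}u-\lambda u$ satisfies \eqref{eq:fq}, and it satisfies \eqref{eq:supercrit} when $q\geq q_c$. Thus Theorem \ref{thm:simple} follows from Theorems \ref{thm:conv} and \ref{thm:triv}.

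\section{Auxiliary tools}\label{sec:aux}

\subsection{The covariance norm}
We use \eqref{eq:cov} to define $\Vert\varphi\Vert_\Gamma\in[0,\infty]$ also for nonnegative measurable $\varphi$. The Cauchy--Schwarz inequality extends to such functions by mollification and monotone convergence, and hence so does Minkowski's integral inequality. Since $\Vert\cdot\Vert_\Gamma$ is translation invariant, it is not increased by convolution with a probability density. Since $\Gamma\geq0$, we have
\begin{equation}\label{eq:lattice}
\Vert\varphi\Vert_\Gamma\leq\Vert\psi\Vert_\Gamma\leq\Vert\psi\Vert_{L_1}^{1/2}\Vert\Gamma*\psi\Vert_{L_\infty}^{1/2}\qquad\text{if }|\varphi|\leq\psi.
\end{equation}
For a random function $k$, Minkowski's inequality in $L_{p/2}(\Omega)$ and H\"older's inequality give
\begin{equation}\label{eq:swap}
\bigl\Vert\,\Vert k\Vert_\Gamma\bigr\Vert_p\leq\bigl\Vert\,w\mapsto\Vert k(w)\Vert_p\bigr\Vert_\Gamma.
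\end{equation}
Finally, \eqref{eq:Gamma} and a covering argument show that
\begin{equation}\label{eq:GammaR}
\Gamma(y+B_R)\leq NR^{d+1}\hat R^{-2\gamma}\qquad\text{for all }R>0.
\end{equation}

\subsection{Poisson and Green kernels}
Let $\Phi(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}1_{t>0}$. The Poisson and Green kernels of $\cL$ in the half space are
\[
P_r(y)=\frac rt\,\Phi(t,x',r),\qquad G_{r,z}(y)=\Phi(t,x',r-z)-\Phi(t,x',r+z)=\frac12\int_{|r-z|}^{r+z}P_a(y)\,da.
\]
The functions $P_r$ are probability densities, $P_a*P_b=P_{a+b}$, and $\int e^{-t}P_r\,dy=e^{-r}$. The explicit formula gives, for $\sigma\in(0,1]$,
\begin{equation}\label{eq:Pbounds}
P_r(y)\leq\frac{Nr}{(r+|y|)^{d+2}},\qquad P_r(y)=\sigma^{-1}e^{-(1-\sigma^2)r^2/4t}P_{\sigma r}(y).
\end{equation}
Let $\cI u_0$ be the caloric function with initial value $u_0$ and zero boundary data, and put
\[
\cP g(\cdot,r)=P_r*(g1_{t>0}),\qquad \cG F(\cdot,r)=\int_0^\infty G_{r,z}*F(\cdot,z)\,dz.
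\]
For $g\geq0$, the semigroup property yields
\begin{equation}\label{eq:GP}
G_{r,z}*\cP g(\cdot,b)=\frac12\int_{|r-z|+b}^{r+z+b}\cP g(\cdot,a)\,da.
\end{equation}
The interval of integration has length $2\min(r,z)$. For a mollifier $\rho$, we set
\[
P^\rho(X,w)=\cP[\rho(\cdot-w)](X),\qquad \Pi(X)=\Pi(t,r)=\cP1(X)=\operatorname{erfc}\bigl(r/(2\sqrt t)\bigr).
\]
We note that $\cI1=1-\Pi\leq\min(1,r/\sqrt t)$ and $\cI x_d=x_d$.

\begin{lem}\label{lem:kernels}
Let $X=(y,r)$ with $y\in\Sigma_T$, and let $z>0$.
\begin{itemize}
\item[(i)] We have $\Gamma*P_r\leq N\hat r^{-2\gamma}$ on $\R^d$, and $\Vert P^\rho(X,\cdot)\Vert_\Gamma\leq Nr^{-\gamma}e^{-r}$.
\item[(ii)] There is $N_1=N_1(d)\geq1$ such that for all $t,R>0$,
\[
\int_{\{0<s<t,\ |w|>R\}}P_r(w)\,dw\leq N_1\frac rR\,\Pi(t,r).
\]
\item[(iii)] If $r\leq1$, then $[G_{r,z}*\Pi(\cdot,z)](y)\leq N\min(r,z)e^{-z}\,\Pi(t,r)$.
\item[(iv)] For each $\nu\in[0,1)$, there is $\sigma\in(0,1)$ such that
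\[
\Bigl\Vert\int_\Sigma G_{r,z}(y-y_1)\,\Pi(y_1,z)^{-\nu}P^\rho((y_1,z),\cdot)\,dy_1\Bigr\Vert_\Gamma\leq NJ(r,z),
\]
where $J(r,z)=\min(r,z)\max(r,z)^{-\gamma}e^{-\sigma z}$. Moreover,
\begin{equation}\label{eq:J}
\int_0^\infty J(r,z)\hat z^{a-2}\,dz\leq Nr^{a-\gamma}\qquad(0<r\leq1,\ 0<a<\gamma+1).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{eq:Pbounds}, $P_r\leq N\sum_{i\geq0}2^{-i}(2^ir)^{-d-1}1_{B_{2^ir}}$, so the first bound follows from \eqref{eq:GammaR}. Next,
\begin{equation}\label{eq:Prho}
P^\rho(X,w)=\int k_X(w+a)\rho(a)\,da,\qquad k_X(w)=1_{s>0}P_r(y-w).
\end{equation}
By \eqref{eq:Pbounds}, $k_X(w)\leq2e^{-3r^2/(16T)}P_{r/2}(y-w)$. The second bound now follows from the first and \eqref{eq:lattice}.

(ii) Under the probability measure $P_r(w)dw$, given $s$, the vector $w'$ is centered Gaussian with covariance $2sI$. Hence the conditional probability of $\{|w|>R\}$ is nondecreasing in $s$, while $1_{s<t}$ is nonincreasing. By Chebyshev's association inequality, the integral is at most $\Pi(t,r)\int_{|w|>R}P_r$. It remains to use \eqref{eq:Pbounds}.

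(iii) The function $\Pi$ decreases in $r$ and increases in $t$. By \eqref{eq:GP}, the left-hand side is at most $\min(r,z)\Pi(t,\max(r,z))$. If $z>r$, the semigroup property gives $\Pi(t,z)\leq\Pi(t,z-r)\Pi(t,r)\leq e^{t+r-z}\Pi(t,r)$.

(iv) Choose $\sigma$ with $\nu<1-\sigma^2$. Then $\Pi(t,z)^{-\nu}\leq Ne^{(1-\sigma^2)z^2/4t}$. The definition of $\cP g(t,x',z)$ involves $P_z$ only at times less than $t$. Therefore, by \eqref{eq:Pbounds},
\[
\Pi(\cdot,z)^{-\nu}\,\cP g(\cdot,z)\leq N\,\cP g(\cdot,\sigma z)\qquad\text{on $\Sigma$, for }g\geq0.
\]
We apply \eqref{eq:GP} with $b=\sigma z$, Minkowski's inequality, and (i), noting that $|r-z|+\sigma z\geq\sigma\max(r,z)$. This proves the first estimate. For \eqref{eq:J}, split the integral at $z=r$ and $z=1$.
\end{proof}

\subsection{Equations with continuous boundary data}
We recall some standard consequences of the Feynman--Kac formula. A \emph{potential} is a continuous function $c\geq-\lambda$ on $Q$ that is bounded on bounded sets. In this subsection, boundary data are continuous on $\overline\Sigma$ and of polynomial growth.

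\begin{lem}\label{lem:linear}
Let $c$ be a potential and $V=c+\lambda$.
\begin{itemize}
\item[(i)] Suppose that $v\in\cE$ satisfies $\cL v+cv=F$ in $\mathcal D'(Q)$, where $F$ is continuous and bounded on bounded sets. If $v$ has initial value $v_0$ and boundary data $g$, then
\[
|v|\leq e^{\lambda t}\bigl(\cI|v_0|+\cP|g|+\cG|F|\bigr).
\]
\item[(ii)] If $F=0$ and $v_0=0$, the unique solution in $\cE$ is $v(X)=\int K^c(X,w)g(w)\,dw$, where
\[
K^c(X,w)=e^{\lambda(t-s)}K^V(X,w),\qquad 0\leq K^V(X,w)\leq1_{s>0}P_r(y-w).
\]
\item[(iii)] The function $M(X)=\int K^V(X,w)\,dw$ satisfies $0\leq M\leq\Pi$ and $M=\Pi-\cG[VM]$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the diffusion generated by $-\cL$, started at $X$ and stopped at its exit time $\tau$ from $Q$. Almost surely it avoids $\{t=x_d=0\}$. Its exit distribution is described by $\cI$ and $\cP$, and its occupation measure by $\cG$. The Feynman--Kac weight $\exp(-\int c)$ is at most $e^{\lambda t}$, which gives (i) after localization to bounded sets. The kernel $K^c$ is the exit density on $\Sigma$ multiplied by the conditional expectation of this weight given the exit point. This gives (ii). Part (iii) follows from the Markov property and the identity
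\[
1-e^{-\int_0^\tau V}=\int_0^\tau V_a\,e^{-\int_a^\tau V}\,da,
\]
integrated over the paths that exit through $\Sigma$.
\end{proof}

Suppose that $v\in\cE$ and $\cL v+cv=0$. Let $\cK\subset\{0\leq t\leq T,\ x_d\geq2h_0\}$ be compact, and let $0<h\leq h_0$. Applying Part (i) in $\{x_d>h\}$ and using \eqref{eq:Pbounds}, we get
\begin{gather}
|v(y,r)|\leq e^{\lambda t}\bigl(\sup|v_0|+\cP[|v(\cdot,h)|](y,r-h)\bigr)\qquad(r>h),\label{eq:shift}\\
\sup_{\cK}|v|\leq N_{\cK}\Bigl(\sup|v_0|+\int_{\Sigma_T}\frac{|v(w,h)|}{(1+|w|)^{d+2}}\,dw\Bigr),\label{eq:sup}
\end{gather}
where $N_\cK$ does not depend on $h$ or $c$.

\begin{lem}\label{lem:nonlinear}
There is a unique solution $U[u_0,g]\in\cE$ to $\cL u+f(u)=0$ with initial value $u_0$ and boundary data $g$. It satisfies $U[0,-g]=-U[0,g]$ and
\begin{equation}\label{eq:contraction}
|U[u_0,g]-U[\tilde u_0,\tilde g]|\leq e^{\lambda t}\bigl(\cI|u_0-\tilde u_0|+\cP|g-\tilde g|\bigr).
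\end{equation}
The map $g\mapsto U[u_0,g](X)$ is $C^1$ on every finite-dimensional space of data. Its derivative in the direction $\eta$ is $\int K^c(X,w)\eta(w)\,dw$, where $c=f'(U[u_0,g])$.
\end{lem}

\begin{proof}
The difference $v=u-\tilde u$ of two solutions satisfies
\begin{equation}\label{eq:difference}
\cL v+cv=0,\qquad c=\int_0^1f'(\tilde u+av)\,da\geq-\lambda.
\end{equation}
This gives \eqref{eq:contraction} and uniqueness, and hence oddness. For bounded $g$, existence follows by truncating $f$ and using the maximum principle. For general $g$, we truncate $g$ and pass to the limit by \eqref{eq:contraction}. Finally, let $\tilde g\to g$ in a finite-dimensional space, with $\tilde u_0=u_0$. By \eqref{eq:contraction}, both $f'(\tilde u)$ and the potential in \eqref{eq:difference} converge to $f'(u)$ uniformly on bounded sets. The last assertion follows by dominated convergence in the Feynman--Kac formula.
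\end{proof}

By \eqref{eq:difference}, estimates \eqref{eq:shift} and \eqref{eq:sup} apply to differences of solutions. Since $f(0)=0$, they also apply to solutions themselves.

\subsection{A Gaussian inequality}
A bounded set $\mathcal B\subset\cS$ defines a seminorm $[\zeta]=\sup_{\varphi\in\mathcal B}|\langle\zeta,\varphi\rangle|$ on $\cS'$. By Fernique's theorem, $[\xi]$ has moments of all orders. We call a measurable function $F:\cS'\to\R$ \emph{regular} if it has the following two properties.
\begin{itemize}
\item It is $C^1$ on finite-dimensional subspaces, and its derivative at $\zeta$ in the direction $\eta$ is $\langle\eta,DF(\zeta)\rangle$ for a measurable map $DF:\cS'\to\cS$.
\item The set $\{(1+[\zeta])^{-k}DF(\zeta):\zeta\in\cS'\}$ is bounded in $\cS$ for some $k$ and some seminorm as above.
\end{itemize}
These properties justify the differentiations under the expectation below. For $\theta\in[0,\pi/2]$, put
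\[
T_\theta F(\zeta)=\E F(\zeta\cos\theta+\xi\sin\theta).
\]
When we take expectations or norms of a function of $\zeta$, it is understood that $\zeta=\xi$. In this sense, $T_\theta$ is a contraction in $L_p(\Omega)$.

The next lemma is a variant of the Maurey--Pisier inequality, and is proved by the same rotation argument \cite{Pisier}.

\begin{lem}\label{lem:gauss}
If $F$ is regular, then
\begin{equation}\label{eq:gauss1}
\Vert F-\E F\Vert_p\leq N\int_0^{\pi/2}\bigl\Vert\,\Vert T_\theta DF\Vert_\Gamma\bigr\Vert_p\,d\theta.
\end{equation}
In particular,
\begin{equation}\label{eq:gauss2}
\Vert F-\E F\Vert_p\leq N\bigl\Vert\,\Vert DF\Vert_\Gamma\bigr\Vert_p.
\end{equation}
\end{lem}

\begin{proof}
The function $\Psi(\alpha,\beta)=T_\alpha T_\beta F(\xi)$ is $C^1$. It depends only on $\cos\alpha\cos\beta$, so it is symmetric. Since $\Psi(0,0)=F(\xi)$ and $\Psi(\pi/2,\pi/2)=\E F$,
\[
\E F-F(\xi)=2\int_0^{\pi/2}\partial_\alpha\Psi(\theta,\theta)\,d\theta.
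\]
Let $\xi'$ be an independent copy of $\xi$. Then $\xi^\theta=\xi\cos\theta+\xi'\sin\theta$ and $\eta^\theta=-\xi\sin\theta+\xi'\cos\theta$ are also independent copies of $\xi$, and
\[
\partial_\alpha\Psi(\theta,\theta)=\cos\theta\;\E\bigl[\langle\eta^\theta,T_\theta DF(\xi^\theta)\rangle\,\big|\,\xi\bigr].
\]
Given $\xi^\theta$, the pairing is a centered Gaussian variable with standard deviation $\Vert T_\theta DF(\xi^\theta)\Vert_\Gamma$. Jensen's inequality now gives \eqref{eq:gauss1}. Estimate \eqref{eq:gauss2} follows because $\Vert T_\theta DF\Vert_\Gamma\leq T_\theta\Vert DF\Vert_\Gamma$.
\end{proof}

\subsection{A one-dimensional trace lemma}
The following is a local version of the case $\alpha=h=0$ of \cite[Lemma 5.4]{BD}.

\begin{lem}\label{lem:ode}
Let $\omega\in C^2((0,1])$ and $z\omega''\in L_1(0,1)$. Then $\omega(0^+)$ exists, and for $0<r\leq1$,
\[
|\omega(r)-\omega(0^+)|\leq2r|\omega(1)-\omega(1/2)|+2\int_0^1\min(r,z)|\omega''(z)|\,dz.
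\]
\end{lem}

\begin{proof}
Taylor's formula gives $\omega(r)=\omega(1)-(1-r)\omega'(1)+\int_r^1(z-r)\omega''(z)\,dz$. Hence $\omega(0^+)$ exists, and
\[
\omega(r)-\omega(0^+)=r\omega'(1)-\int_0^1\min(r,z)\omega''(z)\,dz.
\]
Taylor's formula at $r=1/2$ gives $|\omega'(1)|\leq2|\omega(1)-\omega(1/2)|+\int_{1/2}^1z|\omega''|\,dz$. Since $rz\leq\min(r,z)$, the lemma follows.
\end{proof}

\section{Moment and small ball estimates}\label{sec:apriori}

In this section, we assume only \eqref{eq:Gamma} and \eqref{eq:f}. Fix an $\varepsilon$-mollifier $\rho$. For $\zeta\in\cS'$, put
\[
u(X;\zeta)=U[u_0,\rho*\zeta](X),\qquad c=f'(u),\qquad V=c+\lambda,
\]
and let $M(X;\zeta)$ be the corresponding function from Lemma \ref{lem:linear}. Thus $u_\varepsilon=u(\cdot;\xi)$ when $\rho=\rho_\varepsilon$. By Lemmas \ref{lem:linear} and \ref{lem:nonlinear}, $u(X;\cdot)$ is regular, and
\begin{equation}\label{eq:Du}
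Du(X)(w)=\int K^c(X,w_1)\rho(w_1-w)\,dw_1,\qquad 0\leq Du(X)(w)\leq e^{\lambda t}P^\rho(X,w).
\end{equation}
For fixed $w$, the function $X\mapsto Du(X)(w)$ solves $\cL v+cv=0$ with zero initial value and boundary data $\rho(\cdot-w)$.

We write $u^0$ and $u^0_\varepsilon$ for the solutions with $u_0=0$. The function $u^0$ is odd in $\zeta$, and the law of $\xi$ is symmetric. Together with \eqref{eq:contraction}, this gives
\begin{equation}\label{eq:mean}
\E u^0(X)=0,\qquad |u-u^0|\leq e^{\lambda t}\,\cI|u_0|.
\end{equation}

\begin{lem}\label{lem:moments}
For $y\in\Sigma_T$ and $r>0$, we have $\Vert u(y,r)\Vert_p\leq N\hat r^{-\gamma}$. Moreover,
\begin{equation}\label{eq:momentM}
\Vert u^0(y,r)\Vert_p\leq N\hat r^{-\gamma}\bigl(\E M(y,r)\bigr)^{1/p},
\end{equation}
where $M$ corresponds to $u^0$.
\end{lem}

\begin{proof}
By \eqref{eq:Du}, \eqref{eq:lattice}, and Lemma \ref{lem:kernels} (i),
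\[
\Vert Du^0(X)\Vert_\Gamma^2\leq N\Vert K^V(X,\cdot)\Vert_\Gamma^2\leq N\hat r^{-2\gamma}M(X).
\]
Since $M^{p/2}\leq M\leq1$, both assertions follow from \eqref{eq:gauss2} and \eqref{eq:mean}.
\end{proof}

The next lemma goes in the opposite direction: if the solution responds to the boundary data, it is unlikely to be much smaller than $r^{-\gamma}$. As in Wegner's estimate \cite{Wegner}, the proof uses monotone dependence on a random variable with a bounded density.

\begin{lem}\label{lem:smallball}
For each $\ell\in(0,1)$, there are $r_\ell\in(0,1]$ and $N_\ell$, depending only on $\ell,d,\gamma,L$, with the following property. If $y\in\Sigma$, $\varepsilon\leq r\leq r_\ell$, $\zeta\in\cS'$, and $\tau,A>0$, then
\[
\PP\bigl(M(X;\zeta+\tau\xi)\geq\ell\,\Pi(X),\ |u(X;\zeta+\tau\xi)|\leq A\bigr)\leq\frac{N_\ell\,Ar^\gamma}{\tau\,\Pi(X)}.
\]
\end{lem}

\begin{proof}
Let $r_\ell=\ell/(2N_1)$ and $R=r/r_\ell$, so that $\varepsilon\leq R\leq1$. Choose a smooth $\varphi$ with $1_{y+B_{3R}}\leq\varphi\leq1_{y+B_{4R}}$, and put
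\[
Z=\frac{\langle\xi,\varphi\rangle}{\Vert\varphi\Vert_\Gamma},\qquad \eta=\frac{\Gamma*\varphi}{\Vert\varphi\Vert_\Gamma}\geq0,\qquad \xi^\perp=\xi-Z\eta.
\]
By \eqref{eq:cov}, $Z$ is a standard normal variable that is uncorrelated with $\xi^\perp$, and hence independent of it. By \eqref{eq:lattice} and \eqref{eq:GammaR}, $\Vert\varphi\Vert_\Gamma\leq NR^{d+1-\gamma}$. On $y+B_{2R}$, we have $\Gamma*\varphi\geq\Gamma(B_R)$. Thus \eqref{eq:Gamma} gives
\[
\rho*\eta\geq N^{-1}R^{-\gamma}\qquad\text{on }y+B_R.
\]

Fix $\xi^\perp$. Let $\zeta_a=\zeta+\tau\xi^\perp+a\tau\eta$ and $W(a)=u(X;\zeta_a)$. Since $K^c\geq K^V\geq0$, the $C^1$ function $W$ is nondecreasing, and by Lemma \ref{lem:kernels} (ii),
\[
W'(a)\geq\frac{\tau}{NR^\gamma}\int_{y+B_R}K^V(X,w)\,dw\geq\frac{\tau}{NR^\gamma}\Bigl(M(X;\zeta_a)-\frac\ell2\,\Pi(X)\Bigr).
\]
The integral of $W'$ over $\{|W|\leq A\}$ is at most $2A$. Therefore the set of $a$ with $|W(a)|\leq A$ and $M(X;\zeta_a)\geq\ell\,\Pi(X)$ has Lebesgue measure at most $4NAR^\gamma/(\ell\tau\Pi(X))$. Since the density of $Z$ is less than one, the lemma follows.
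\end{proof}

\section{Proofs of main results: subcritical equations}\label{sec:sub}

\subsection{Existence of trace}

\begin{proof}[Proof of Theorem {\rm\ref{thm:trace}}]
By \eqref{eq:sup} and Lemma \ref{lem:moments}, $\sup_\cK|u_\varepsilon|$ is bounded in $L_p(\Omega)$ for every compact $\cK$. Local parabolic estimates then give tightness in $\cC$. Every limit has initial value $u_0$ and solves the equation in $\mathcal D'(Q)$. Since $f$ is locally Lipschitz, it solves the equation classically.

It remains to find the trace. Passing to a subsequence, we may assume that $(u_{\varepsilon_j},u^0_{\varepsilon_j},\xi)$ converges in law. By \eqref{eq:mean}, the first two limits differ by at most $Nr/\sqrt t$ for $t\leq T$. Hence we may assume that $u_0=0$.

\emph{Step 1: tangential estimates.} Let $y\in\Sigma_T$ and $0<r\leq1$. By Lemma \ref{lem:moments}, all moments of $r^\gamma u_\varepsilon(y,r)$ are bounded. Splitting $\Omega$ according to the dyadic size of this variable, we get
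\[
\Vert f'(u_\varepsilon(y,r))\Vert_2\leq Nb(r),\qquad b(r):=1+\sum_{i\geq0}2^{-iq_c}f^*(2^ir^{-\gamma}).
\]
A change of variables gives
\[
\int_0^1rf^*(2^ir^{-\gamma})\,dr=\gamma^{-1}2^{i(q_c-1)}\int_{2^i}^\infty f^*(A)A^{-q_c}\,dA.
\]
Thus, by \eqref{eq:subcrit},
\begin{equation}\label{eq:b}
\int_0^1r\,b(r)\,dr<\infty.
\end{equation}

Fix a closed cube $I\subset\Sigma_T$, and let $\varphi$ be smooth and supported in $I$. In the rest of the proof, $N$ may depend on $I$. The pairings $\langle u_\varepsilon(\cdot,r),\varphi\rangle$ and $\langle f(u_\varepsilon(\cdot,r)),\varphi\rangle$ are odd functions of the noise, so they have mean zero. They are regular, since \eqref{eq:subcrit} and the monotonicity of $f^*$ imply that $f'$ has polynomial growth. By \eqref{eq:Du}, the $L_2(\Omega)$ norms of their derivatives at $w$ are at most $Nk(w)$ and $Nb(r)k(w)$, respectively, where
\[
k(w)=\int|\varphi(y)|\,(P_r*\rho_\varepsilon)(y-w)\,dy,\qquad\Vert k\Vert_\Gamma\leq\Vert\,|\varphi|\,\Vert_\Gamma\leq N\sup|\varphi|.
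\]
By \eqref{eq:gauss2} and \eqref{eq:swap},
\begin{equation}\label{eq:tangential}
\Vert\langle u_\varepsilon(\cdot,r),\varphi\rangle\Vert_2\leq N\sup|\varphi|,\qquad
\Vert\langle f(u_\varepsilon(\cdot,r)),\varphi\rangle\Vert_2\leq Nb(r)\sup|\varphi|.
\end{equation}
By Fatou's lemma, the same bounds hold for $u$.

\emph{Step 2: the ODE.} The function $\omega_\varphi(r)=\langle u(\cdot,r),\varphi\rangle$ satisfies
\[
\omega_\varphi''(r)=\langle f(u(\cdot,r)),\varphi\rangle-\langle u(\cdot,r),\varphi_t+\Delta_{x'}\varphi\rangle.
\]
Hence $\E|\omega_\varphi''(r)|\leq Nb(r)\Vert\varphi\Vert_{C^2}$. By \eqref{eq:b}, \eqref{eq:tangential}, and Lemma \ref{lem:ode}, $\omega_\varphi(0^+)$ exists almost surely, and
\begin{equation}\label{eq:supomega}
\E\sup_{0<r\leq1}|\omega_\varphi(r)|\leq N\Vert\varphi\Vert_{C^2}.
\end{equation}
The same argument applies to $u_\varepsilon$, whose trace is $\xi_\varepsilon$. It gives
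\[
\E|\langle u_\varepsilon(\cdot,r)-\xi_\varepsilon,\varphi\rangle|\leq N\Vert\varphi\Vert_{C^2}\Bigl(r+\int_0^1\min(r,z)b(z)\,dz\Bigr).
\]
We let $\varepsilon=\varepsilon_j\to0$ and then $r\to0$. By \eqref{eq:b}, we obtain $\omega_\varphi(0^+)=\langle\xi,\varphi\rangle$ almost surely.

\emph{Step 3: a common null set.} Let $\chi$ be smooth and supported in the interior of $I$, and let $(e_k)_{k\in\mathbb Z^d}$ be the trigonometric basis on $I$. By Step 2, almost surely $\omega_{\chi e_k}(0^+)=\langle\xi,\chi e_k\rangle$ for all $k$, and by \eqref{eq:supomega},
\[
\sum_{k\in\mathbb Z^d}\bigl(1+\max_i|k_i|\bigr)^{-d-3}\sup_{0<r\leq1}|\omega_{\chi e_k}(r)|<\infty.
\]
A test function $\varphi$ supported in $\{\chi=1\}$ is a series in the functions $\chi e_k$ with rapidly decreasing coefficients. By dominated convergence, $\omega_\varphi(0^+)=\langle\xi,\varphi\rangle$ for all such $\varphi$ on one event of full probability. Countably many choices of $I$ and $\chi$, and a partition of unity, complete the proof.
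\end{proof}

\subsection{Convergence of the approximations}
In this subsection, we assume \eqref{eq:fq} with $q<q_c$. We fix
\[
\kappa\in(0,1)\ \text{ with }\ \kappa\leq2-\gamma(q-1),\qquad\nu=\max(2-q,0)\in[0,1).
\]
Since $|f'(a)|\leq N(1+|a|)^{q-1}$, condition \eqref{eq:subcrit} holds, and Lemma \ref{lem:moments} gives
\begin{equation}\label{eq:crude}
\Vert f'(u(y,r))\Vert_p+\Vert V(y,r)\Vert_p\leq N\hat r^{\kappa-2}\qquad(y\in\Sigma_T,\ r>0).
\end{equation}
The next lemma says that, after averaging by $T_\theta$, the function $f'$ behaves like a Lipschitz function.

\begin{lem}\label{lem:lipschitz}
Let $u$ and $\tilde u$ correspond to two $\varepsilon$-mollifiers. For each $p\geq2$, there is $p_1\in[p,\infty)$ such that
\[
\bigl\Vert T_\theta|f'(u(X))-f'(\tilde u(X))|\bigr\Vert_p\leq\frac{Nr^{\kappa-2}}{(\Pi(X)\sin\theta)^{\nu}}\Bigl(r^\gamma\Vert u(X)-\tilde u(X)\Vert_{p_1}+r^{\gamma+1}\Bigr)
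\]
for all $y\in\Sigma_T$, $\varepsilon\leq r\leq r_{1/2}$, and $\theta\in(0,\pi/2]$.
\end{lem}

\begin{proof}
Let $v=u-\tilde u$, and note that $r^{\gamma(2-q)}\leq r^{\gamma+\kappa-2}$. If $q\geq2$, the assertion with $p_1=2p$ follows from \eqref{eq:fq}, H\"older's inequality, and Lemma \ref{lem:moments}.

Now let $q<2$. By Lemma \ref{lem:linear} (iii), $0\leq\Pi-M\leq\cG[V\Pi]$. Using \eqref{eq:crude} and Lemma \ref{lem:kernels} (iii), we get for every $k\geq2$
\[
\Bigl\Vert1-\frac{M(X)}{\Pi(X)}\Bigr\Vert_k\leq N\int_0^\infty\min(r,z)e^{-z}\hat z^{\kappa-2}\,dz\leq Nr^\kappa.
\]
Thus the set $S=\{\zeta:M(X;\zeta)\geq\Pi(X)/2\}$ satisfies
\begin{equation}\label{eq:bad}
\PP(\xi\notin S)\leq N_kr^{\kappa k}.
\end{equation}
By \eqref{eq:fq}, at the point $X$,
\[
|f'(u)-f'(\tilde u)|\leq N|v|\,|u|^{-\nu}1_S+\bigl(|f'(u)|+|f'(\tilde u)|\bigr)1_{S^c}.
\]
By \eqref{eq:crude} and \eqref{eq:bad} with $k$ large, the second term has $L_p$ norm at most $Nr^{\kappa-2}r^{\gamma+1}$. The same is true after applying $T_\theta$.

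For the first term, choose $m>1$ with $m\nu<1$, and let $m'=m/(m-1)$. Put $B=N_{1/2}\,r^\gamma/(\Pi(X)\sin\theta)$. Lemma \ref{lem:smallball}, with $\ell=1/2$ and $\tau=\sin\theta$, shows that for every $\zeta$,
\[
T_\theta\bigl(|u|^{-m\nu}1_S\bigr)(\zeta)\leq\int_0^\infty\min\bigl(1,Ba^{-1/(m\nu)}\bigr)\,da=\frac{B^{m\nu}}{1-m\nu}.
\]
By H\"older's inequality, $T_\theta(|v||u|^{-\nu}1_S)\leq NB^\nu(T_\theta|v|^{m'})^{1/m'}$. The $L_p$ norm of the last factor is at most $\Vert v\Vert_{p_1}$ with $p_1=\max(p,m')$. Since $r^{\gamma\nu}\leq r^{\gamma+\kappa-2}$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:conv}}]
Let $\varepsilon_j\to0$, and let $\rho_j$ and $\tilde\rho_j$ be arbitrary $\varepsilon_j$-mollifiers. Denote the corresponding solutions by $u_j$ and $\tilde u_j$, and put
\[
v_j=u_j-\tilde u_j,\qquad\Theta_{p,j}(r)=\sup_{y\in\Sigma_T}\Vert v_j(y,r)\Vert_p,\qquad\Theta_p(r)=\limsup_{j\to\infty}\Theta_{p,j}(r).
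\]
It suffices to prove that $\Theta_p\equiv0$ for all $p$ and $T$. Indeed, \eqref{eq:sup} then shows that $u_\varepsilon$ is Cauchy in $L_p(\Omega;\cC)$ and that its limit does not depend on the mollifiers. The remaining assertions follow from Theorem \ref{thm:trace}, Lemma \ref{lem:moments}, and \eqref{eq:contraction}.

By \eqref{eq:contraction}, replacing $u_0$ with $u_0\min(1,x_d/a)$ changes $\Theta_p(r)$ by at most $Na/r$ when $a\leq r/2$. We may therefore assume that $|u_0|\leq Nx_d$. Then \eqref{eq:mean} gives
\begin{equation}\label{eq:meanv}
|\E v_j(y,r)|\leq Nr\qquad(y\in\Sigma_T).
\end{equation}

\emph{Step 1: the derivative of $v_j$.} Fix $w$, and let $E_j(X,w)=P^{\rho_j}(X,w)-P^{\tilde\rho_j}(X,w)$. The function $\psi(X)=Dv_j(X)(w)-E_j(X,w)$ has zero initial and boundary values, and
\[
\cL\psi+f'(u_j)\psi=-f'(u_j)E_j(\cdot,w)-\bigl(f'(u_j)-f'(\tilde u_j)\bigr)D\tilde u_j(\cdot)(w).
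\]
By Lemma \ref{lem:linear} and \eqref{eq:Du}, for $t\leq T$ and every $\zeta\in\cS'$,
\begin{equation}\label{eq:Dv}
\begin{aligned}
|Dv_j(X)(w)|\leq{}&|E_j(X,w)|+N\cG\bigl[|f'(u_j)|\,|E_j(\cdot,w)|\bigr](X)\\
&+N\cG\bigl[|f'(u_j)-f'(\tilde u_j)|\,P^{\tilde\rho_j}(\cdot,w)\bigr](X).
\end{aligned}
\end{equation}
We insert this bound in \eqref{eq:gauss1}. By \eqref{eq:lattice} and \eqref{eq:swap}, we may estimate each term by applying $T_\theta$, taking the $L_p(\Omega)$ norm for fixed $w$, and then taking $\Vert\cdot\Vert_\Gamma$ in $w$.

\emph{Step 2: the mollification errors.} The function $k_X$ in \eqref{eq:Prho} is a translate of the fixed integrable function $P_r(-\,\cdot)$, cut off at $s=0$. Hence $\Vert k_X(\cdot+a)-k_X\Vert_{L_1}\to0$ as $a\to0$, uniformly in $y$. It follows that $\Vert E_j(X,\cdot)\Vert_{L_1}\to0$ uniformly in $y$. By Lemma \ref{lem:kernels} (i), $\Gamma*|E_j(X,\cdot)|\leq N\hat r^{-2\gamma}$. Thus \eqref{eq:lattice} gives
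\[
\delta_j(r):=\sup_{y\in\Sigma_T}\bigl\Vert\,|E_j((y,r),\cdot)|\,\bigr\Vert_\Gamma\to0\qquad\text{for each }r>0.
\]
We use \eqref{eq:crude}, Lemma \ref{lem:kernels} (iv), and $\Vert G_{r,z}\Vert_{L_1}=\min(r,z)$. For $r\leq1$, they show that the first two terms in \eqref{eq:Dv} contribute at most
\[
N\delta_j(r)+N\int_0^\infty\hat z^{\kappa-2}\min\bigl(J(r,z),\delta_j(z)\bigr)\,dz.
\]
By \eqref{eq:J} and dominated convergence, this tends to zero as $j\to\infty$.

\emph{Step 3: improving the exponent.} Define
\[
\beta_j(z)=
\begin{cases}
z^{\kappa-2}\min\bigl(1,\ z^\gamma\Theta_{p_1,j}(z)+z^{\gamma+1}\bigr)&\text{if }\varepsilon_j\leq z\leq r_{1/2},\\
\hat z^{\kappa-2}&\text{otherwise}.
\end{cases}
\]
By \eqref{eq:crude} and Lemma \ref{lem:lipschitz}, for all $y\in\Sigma_T$ and $z>0$,
\[
\bigl\Vert T_\theta|f'(u_j(y,z))-f'(\tilde u_j(y,z))|\bigr\Vert_p\leq N(\Pi(y,z)\sin\theta)^{-\nu}\beta_j(z).
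\]
We estimate the last term in \eqref{eq:Dv} by this bound and Lemma \ref{lem:kernels} (iv). The factor $(\sin\theta)^{-\nu}$ is integrable because $\nu<1$. Together with \eqref{eq:meanv} and Step 2, this gives
\begin{equation}\label{eq:bootstrap}
\Theta_p(r)\leq Nr+N\int_0^\infty J(r,z)\limsup_{j\to\infty}\beta_j(z)\,dz\qquad(0<r\leq1).
\end{equation}
Here we used the reverse Fatou lemma, which applies because $\beta_j(z)\leq\hat z^{\kappa-2}$.

For $a\geq0$, consider the statement
\begin{equation}\label{eq:Aa}
\text{for every $p\geq2$, there is $N$ such that $\Theta_p(r)\leq Nr^{a-\gamma}$ for $0<r\leq1$.}
\end{equation}
By Lemma \ref{lem:moments}, it holds for $a=0$. Suppose that it holds for some $a\in[0,\gamma]$. Then $\limsup_j\beta_j(z)\leq N\hat z^{a+\kappa-2}$ for all $z>0$. Since $a+\kappa<\gamma+1$, estimates \eqref{eq:bootstrap} and \eqref{eq:J} show that \eqref{eq:Aa} holds with $a+\kappa$ in place of $a$. After finitely many steps, it holds for some $a>\gamma$. Thus $\Theta_p(h)\to0$ as $h\to0^+$.

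\emph{Step 4: conclusion.} The functions $v_j$ have zero initial value. By \eqref{eq:shift} and Minkowski's inequality, $\Theta_p(r)\leq e^{\lambda T}\Theta_p(h)$ for $0<h<r$. Letting $h\to0$, we get $\Theta_p\equiv0$.
\end{proof}

\begin{remark}
The solution in Theorem \ref{thm:conv} is as singular as the solution of the linear problem. By Lemma \ref{lem:smallball} and \eqref{eq:bad}, there is $c_0>0$ such that $\PP(|u(y,r)|\geq c_0r^{-\gamma})\geq1/2$ whenever $r$ is small and $r^2\leq t\leq T$. In particular, $x_d\,\E|u|^q$ is not integrable near the boundary when $q\gamma\geq2$.
\end{remark}

\section{Proofs of main results: critical and supercritical equations}\label{sec:super}

Let $V_\varepsilon=f'(u^0_\varepsilon)+\lambda$, and let $M_\varepsilon$ be the corresponding function from Lemma \ref{lem:linear}. Since the law of $\xi$ is invariant under translations, the functions
\[
\mu_\varepsilon(r)=\int_0^\infty e^{-t}\,\E M_\varepsilon(t,x',r)\,dt,\qquad n_\varepsilon(r)=\int_0^\infty e^{-t}\,\E[V_\varepsilon M_\varepsilon](t,x',r)\,dt
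\]
do not depend on $x'$.

\begin{lem}\label{lem:response}
If \eqref{eq:supercrit} holds, then $\mu_\varepsilon(r)\to0$ as $\varepsilon\to0$ for every $r>0$.
\end{lem}

\begin{proof}
We take expectations in $M_\varepsilon=\Pi-\cG[V_\varepsilon M_\varepsilon]$ and integrate against $e^{-t}dt$. By Tonelli's theorem and $\int e^{-t}P_a\,dy=e^{-a}$,
\[
\mu_\varepsilon(r)=e^{-r}-\int_0^\infty\sinh(\min(r,z))\,e^{-\max(r,z)}\,n_\varepsilon(z)\,dz.
\]
This is the integrated form of the ODE $\mu_\varepsilon''-\mu_\varepsilon=n_\varepsilon$ with $\mu_\varepsilon(0)=1$. The function $e^r\sinh(\min(r,z))e^{-\max(r,z)}$ is nondecreasing in $r$, and it equals $\sinh z$ for $r\geq z$. Since $n_\varepsilon\geq0$ and $\mu_\varepsilon\geq0$, we conclude that $\mu_\varepsilon$ is nonincreasing and
\begin{equation}\label{eq:L1}
\int_0^\infty z\,n_\varepsilon(z)\,dz\leq1.
\end{equation}

Suppose that the lemma is false. Then there are $R>0$, $\ell\in(0,1/4)$, and a sequence $\varepsilon\to0$ along which $\mu_\varepsilon\geq4\ell$ on $(0,R]$. We may assume that $R\leq r_\ell$. Fix $x'$ and $z\in[\varepsilon,R]$. We regard $M_\varepsilon(t,x',z)$ and $u^0_\varepsilon(t,x',z)$ as random variables under the probability measure $\mathbb Q=e^{-t}dt\otimes\PP$. Since $M_\varepsilon\leq1$,
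\[
\mathbb Q(M_\varepsilon\geq\ell)\geq3\ell.
\]
On this event, both $\Pi\geq\ell$ and $M_\varepsilon\geq\ell\,\Pi$ hold. Hence Lemma \ref{lem:smallball}, with $\zeta=0$ and $\tau=1$, gives
\[
\mathbb Q\bigl(M_\varepsilon\geq\ell,\ |u^0_\varepsilon|\leq c_\ell z^{-\gamma}\bigr)\leq\ell,\qquad c_\ell=\ell^2/N_\ell.
\]
Thus, with $\mathbb Q$-probability at least $2\ell$, we have $V_\varepsilon M_\varepsilon\geq\ell f_*(c_\ell z^{-\gamma})$. Therefore $n_\varepsilon(z)\geq2\ell^2f_*(c_\ell z^{-\gamma})$. By \eqref{eq:L1},
\[
1\geq2\ell^2\int_\varepsilon^Rz\,f_*(c_\ell z^{-\gamma})\,dz=\frac{2\ell^2c_\ell^{2/\gamma}}{\gamma}\int_{c_\ell R^{-\gamma}}^{c_\ell\varepsilon^{-\gamma}}f_*(A)A^{-q_c}\,dA.
\]
As $\varepsilon\to0$, this contradicts \eqref{eq:supercrit}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:triv}}]
By \eqref{eq:mean} and \eqref{eq:contraction}, for $w\in\Sigma_T$ and $h>0$,
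\[
|u_\varepsilon-\bar u|(w,h)\leq|u^0_\varepsilon(w,h)|+2e^{\lambda T}\cI|u_0|(w,h)\leq|u^0_\varepsilon(w,h)|+N\min(1,h/\sqrt s).
\]
The function $u_\varepsilon-\bar u$ has zero initial value. Let $\cK\subset[0,T]\times\R^d_+$ be compact. For all small $h$, estimates \eqref{eq:sup} and \eqref{eq:momentM} and H\"older's inequality in $s$ give
\[
\Bigl\Vert\sup_\cK|u_\varepsilon-\bar u|\Bigr\Vert_p\leq N_\cK\bigl(h^{-\gamma}\mu_\varepsilon(h)^{1/p}+h\bigr).
\]
We let $\varepsilon\to0$, using Lemma \ref{lem:response}, and then let $h\to0$.
\end{proof}

\begin{remark}
We close with the limits of the method. Theorem \ref{thm:conv} gives uniqueness of the limit of the approximations. We do not claim uniqueness among all functions satisfying Definition \ref{def:sol}. For nonlinearities that satisfy \eqref{eq:subcrit} but not the assumptions of Theorem \ref{thm:conv}, such as critical powers with logarithmic corrections, we prove convergence only in law along subsequences. The oddness of $f$ is used to make the means in \eqref{eq:mean} and \eqref{eq:tangential} vanish. The sign of $\Gamma$ is used to pass from pointwise bounds to bounds for $\Vert\cdot\Vert_\Gamma$, so fractional noises with $H<1/2$ are not covered.
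\end{remark}

\end{document}
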